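\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}^2}
\newcommand{\Ms}{\mathcal{M}^2}
\newcommand{\Ks}{\mathcal{K}^2}
\newcommand{\Hs}{\mathbb{H}^2}
\newcommand{\sH}{\mathsf{H}}
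\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Var}{Var}

\title{Obliquely reflected BSDEs with fully coupled drivers:\\ the irregular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of obliquely reflected BSDEs in which each component of the driver may depend on all the martingale integrands. The filtration is general and there is no Markov structure. For monotone, non-expansive interconnected obstacles, with no regularity in time, we prove that a solution exists if and only if a Mokobodzki-type condition holds. This covers optimal switching. For reflection in a convex set along a field of cones, we prove existence under a sharp inward-pointing condition; in an orthant, it says that the reflection matrix is completely-$\mathcal S$. For Lipschitz drivers, we prove uniqueness when the obstacles are affine contractions. For optimal switching with at least three modes, we show that uniqueness can fail as soon as one component of the driver is allowed to depend on the integrand of another. The existence proofs rest on a compactness principle for backward evolutions.
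\end{abstract}

\section{Introduction}

In dimension one, the link between optimal stopping and reflected BSDEs is well understood. It goes back to El Karoui et al.\ \cite{EKPPQ} for continuous obstacles. Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ}, extending \cite{GIOOQ}, proved that it requires neither a regular pay-off nor a particular filtration: the reflected BSDE is well posed for every Lipschitz driver $f$, and it gives the value of the stopping problem under a monotone $f$-expectation. For recent developments of this irregular theory, see \cite{BR,BFO}.

This paper is concerned with $d$ coupled problems of this kind, that is, with the system
\begin{equation}\label{intro}
-dY^i_t=f^i(t,Y_t,Z_t,k_t)\,dt+dK^i_t-dM^i_t,\qquad Y^i_t\ge L^i(t,Y_t),\qquad Y_T=\eta .
\end{equation}
Here $Z$ and $k$ are the Brownian and Poisson integrands of the \emph{whole} vector martingale $M$, and $K^i$ increases only when the $i$-th constraint is saturated. The main example is optimal switching, where $L^i(t,y)=\max_{j\ne i}(y^j-c^{ij}_t)$. The push is not normal to the boundary of the domain, and the reflection is therefore called \emph{oblique}.

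Normal reflection in a convex set is well posed for all Lipschitz drivers \cite{GP}. The known results on oblique reflection need more structure. For switching, existence and uniqueness were proved by Hu and Tang \cite{HT}, Hamad\`ene and Zhang \cite{HZ}, and Chassagneux, Elie and Kharroubi \cite{CEK}, when $f^i$ depends on $z$ only through $z^i$. The orthant was treated in \cite{Ram,NR} under restrictions on the driver and on the reflection matrix.

For \emph{fully coupled} drivers, existence was obtained in a Markovian Brownian setting by Chassagneux and Richou \cite{CR} and by De Angelis, Ferrari and Hamad\`ene \cite{DFH}; see also \cite{BCR}. These works use the compactness argument of \cite{HLP}, which relies on transition densities (cf.\ \cite{HSW} for a recent use). The non-Markovian results of \cite{CR} require a smooth domain and smooth directions of reflection, which excludes the corners of a switching domain. As far as we know, two questions have remained open, even for Lipschitz drivers, constant costs and a Brownian filtration: \emph{does the fully coupled system have a solution, and is it unique?}

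We answer both questions.
\begin{itemize}
\item \emph{Existence holds} in the generality of \cite{GIOQ}: general filtration, jumps, and completely irregular obstacles. For monotone, non-expansive $L$, a Mokobodzki-type condition is necessary and sufficient (Theorem \ref{main}).
\item Existence also holds in any closed convex set, for any closed field of reflection cones that points uniformly inwards (Theorem \ref{convex}). This removes the Markov assumption from the existence theory of \cite{CR}. In an orthant, the condition is the completely-$\mathcal S$ property known from the forward Skorokhod problem \cite{BEK,TW}.
\item \emph{Uniqueness fails} for switching with $d\ge3$ modes, for all constant costs satisfying the strict triangle inequality, and for an affine Markovian driver in which a single $f^i$ depends on a single $z^j$ (Theorem \ref{nonunique}). So the structural assumption of \cite{CEK} cannot be relaxed. Uniqueness does hold for affine contracting obstacles (Theorem \ref{affine}).
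\end{itemize}

The source of the difficulty is that the martingale part depends on the driver process only in a $\frac12$-H\"older way, so that Picard iteration is unavailable. Approximate solutions are easy to construct, but without a Markov state they may oscillate in $\omega$, and weak limits are of no use in a non-linear driver. We exploit two properties of approximate solutions: they can be \emph{pasted} along past events, and they can be \emph{extended backwards} in time. Theorem \ref{compact} says that these properties alone produce a sequence converging in probability. Its proof combines measurable subsequences, as in \cite{KS}, with a minimality argument and Baire's theorem. It is related in spirit to the backward selection of equilibria in discrete-time games \cite{MP} and to the Baire category method for differential inclusions \cite{Cel}.

The paper is arranged as follows. Section \ref{s2} contains the definitions and the scalar results that we use. Section \ref{s3} treats drivers that do not depend on the solution. Section \ref{s4} proves the compactness principle. The two existence theorems are in Sections \ref{s5} and \ref{s6}. Uniqueness is studied in Section \ref{s7}, and Section \ref{s8} gives applications.

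\section{Preliminaries}\label{s2}

Fix $T>0$ and a probability space $(\Omega,\cF,P)$ with a right-continuous complete filtration $(\cF_t)_{t\le T}$. For this filtration, let $W$ be a $q$-dimensional Brownian motion and $N$ an independent Poisson random measure with compensator $dt\otimes\nu(de)$, where $\nu$ is a $\sigma$-finite measure on a Euclidean space ($\nu=0$ is allowed). The filtration may be larger than the one generated by $W$ and $N$.

Inequalities between vectors are componentwise, $\one=(1,\dots,1)$, $|\cdot|$ is the Euclidean or Hilbert norm, and $\|\cdot\|_2$ is the norm of $L^2(P)$. We put $\sH=(\R^q\times L^2_\nu)^d$ and use the following spaces.
\begin{itemize}
\item $\Ss$: optional processes with $\|\phi\|_{\Ss}:=\|\sup_t|\phi_t|\|_2<\infty$.
\item $\Hs$: predictable processes with $E\int_0^T|\phi_t|^2dt<\infty$, identified $dt\otimes dP$-a.e. In $\Hs$, a l\`adl\`ag process is identified with its left limits.
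\item $\Ms$: c\`adl\`ag square-integrable martingales null at $0$.
\item $\Ks$: processes $K_t=A_t+C_{t-}$ with $K_T\in L^2$. Here $A$ and $C$ are nondecreasing and right-continuous, $A$ is predictable with $A_0=0$, and $C$ is adapted and purely discontinuous with $C_{0-}=0$.
\end{itemize}
An $\R^d$-valued $M\in\Ms$ is uniquely the sum of $\int Z\,dW+\iint k\,d\tilde N$ and of a martingale orthogonal to all such integrals. We write $U^M=(Z,k)$, a process with values in $\sH$. The map $M\mapsto U^M$ is linear, and $E[\int_s^t|U^M_u|^2du\,|\,\cF_s]\le E[|M_t-M_s|^2|\cF_s]$.

A strong supermartingale $X\in\Ss$ has a unique Mertens decomposition $X=X_0+M-K$ with $M\in\Ms$ and $K\in\Ks$. For a universal constant $c$,
\begin{equation}\label{mertens}
\|M_t-M_s\|_2+\|K_t-K_s\|_2\le c\,\big\|\sup_{s\le u\le t}|X_u|\big\|_2
\end{equation}
(see \cite[Appendix 1]{DM} and the appendix of \cite{GIOOQ}).

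For a real process $\xi\in\Ss$, put $\overline\xi_t=\limsup_{s\uparrow t,\,s<t}\xi_s$. Given a l\`adl\`ag process $Y\ge\xi$, we say that $K=A+C_-$ satisfies the \emph{Skorokhod conditions for $(Y,\xi)$} if
\[
\int_{]0,T]}(Y_{t-}-\overline\xi_t)\,dA_t=0\quad\text{and}\quad\int_{[0,T[}(Y_t-\xi_t)\,dC_t=0\qquad\text{a.s.}
\]
We use the following scalar result, on $[0,T]$ and on subintervals.

\begin{Theorem}[{\cite[Lemma 3.4 and Theorem 3.1]{GIOQ}}]\label{scalar}
Let $\xi\in\Ss$ and $F\in\Hs$ be real-valued. There is a unique $(Y,M,K)\in\Ss\times\Ms\times\Ks$ such that $Y\ge\xi$, $K$ satisfies the Skorokhod conditions for $(Y,\xi)$, and
\[
Y_t=\xi_T+\int_t^TF_s\,ds+K_T-K_t-(M_T-M_t).
\]
For every stopping time $\sigma$, $Y_\sigma=\esssup_{\tau\ge\sigma}E[\xi_\tau+\int_\sigma^\tau F_sds\,|\,\cF_\sigma]$. Moreover $Y+\int_0^\cdot F_sds$ is the Snell envelope of $\xi+\int_0^\cdot F_sds$, that is, the smallest strong supermartingale above it.
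\end{Theorem}

\begin{Definition}[Driver]
A \emph{driver} is a map $f:\Omega\times[0,T]\times(\R^d\times\sH)\to\R^d$, measurable for the product of the predictable and Borel $\sigma$-fields, such that $|f(t,\theta)|\le g_t+\Lambda|\theta|$ for some $g\in\Hs$ and some constant $\Lambda$. It is \emph{continuous} (resp.\ \emph{Lipschitz}) if it is continuous in $\theta$ (resp.\ Lipschitz in $\theta$, uniformly in $(\omega,t)$).
\end{Definition}

\begin{Definition}[Obstacle]
An \emph{obstacle} is a map $L:\Omega\times[0,T]\times\R^d\to\R^d$, measurable for the product of the optional and Borel $\sigma$-fields, such that $L(\cdot,0)\in\Ss$, $L$ is nondecreasing in $y$, and
\[
L(t,y+a\one)\le L(t,y)+a\one\qquad\text{for all }a\ge0.
\]
A variable $\zeta\in L^2(\cF_t;\R^d)$ is \emph{admissible at time $t$} if $\zeta\ge L(t,\zeta)$.
\end{Definition}

An obstacle is $1$-Lipschitz in $y$ for the maximum norm. Nothing is assumed about its paths in $t$.

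\begin{Definition}[Reflected system]\label{sol}
Let $\eta$ be admissible at time $T$. A \emph{solution with parameters $(f,L,\eta)$} is a triple $(Y,M,K)$ of $\R^d$-valued processes in $\Ss\times\Ms\times\Ks$ such that, a.s.\ for all $t$,
\[
Y_t=\eta+\int_t^Tf(s,Y_s,U^M_s)\,ds+K_T-K_t-(M_T-M_t),\qquad Y_t\ge L(t,Y_t),
\]
and each $K^i$ satisfies the Skorokhod conditions for $(Y^i,L^i(\cdot,Y))$.
\end{Definition}

\begin{Assumption}[Mokobodzki-type condition]\label{moko}
There is a vector $\Xi\in\Ss$ of strong supermartingales such that $\Xi\ge L(\cdot,\Xi)$.
\end{Assumption}

\section{The system with a given driver process}\label{s3}

Assumption \ref{moko} is in force in this section. Let $s\le t$, let $F\in\Hs$ be $\R^d$-valued, and let $\zeta$ be admissible at time $t$. A \emph{supersolution on $[s,t]$ with data $(\zeta,F)$} is a process $Y\in\Ss$ on $[s,t]$ such that $Y_t=\zeta$, $Y\ge L(\cdot,Y)$, and each $Y^i+\int_s^\cdot F^i_udu$ is a strong supermartingale.

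The next lemma uses the monotone iteration that is classical for switching \cite{DHP,HZ}. Thanks to Theorem \ref{scalar}, we need not show that the limit is regular.

\begin{Lemma}[The operator $\cR$]\label{R}
There is a smallest supersolution $Y=\cR_{s,t}(\zeta,F)$. It has the following properties.
\begin{itemize}
\item[(i)] With its Mertens decomposition, $Y$ solves the system on $[s,t]$ with driver $F$ and terminal value $\zeta$.
\item[(ii)] If $Y'=\cR_{s,t}(\zeta',F')$, then for all $i$ and all $r\in[s,t]$,
\[
|Y^i_r-Y'^i_r|\le\Delta_r:=E\Big[|\zeta-\zeta'|+\int_r^t|F_u-F'_u|\,du\,\Big|\,\cF_r\Big].
\]
\item[(iii)] For $r\in[s,t]$, $Y$ equals $\cR_{r,t}(\zeta,F)$ on $[r,t]$ and $\cR_{s,r}(Y_r,F)$ on $[s,r]$.
\end{itemize}
\end{Lemma}

\begin{proof}
Lowering the terminal value of a strong supermartingale preserves the supermartingale property. Together with $L(\cdot,y+a\one)\le L(\cdot,y)+a\one$, this gives the following fact.
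\begin{quote}
$(*)$ If $Y'$ is a supersolution with data $(\zeta',F')$, then the process equal to $Y'+\Delta\one$ on $[s,t[$ and to $\zeta$ at $t$ is a supersolution with data $(\zeta,F)$.
\end{quote}
Applying $(*)$ to $\Xi$, with data $(\Xi_t,0)$, shows that supersolutions exist.

Put $Y^{(0)}_r=E[\zeta+\int_r^tF_udu\,|\,\cF_r]$. Let the $i$-th component of $Y^{(l+1)}$ be the process of Theorem \ref{scalar} for the driver $F^i$ and the pay-off equal to $L^i(\cdot,Y^{(l)})$ on $[s,t[$ and to $\zeta^i$ at $t$. By induction, the sequence $(Y^{(l)})$ is nondecreasing and lies below every supersolution. Its limit $Y$ is therefore in $\Ss$, and $L(\cdot,Y^{(l)})\uparrow L(\cdot,Y)$.

By monotone convergence in the formula of Theorem \ref{scalar}, $Y^i$ is the value process for the pay-off equal to $L^i(\cdot,Y)$ on $[s,t[$ and to $\zeta^i$ at $t$. Hence $Y$ is the smallest supersolution and (i) holds. Assertion (ii) follows from $(*)$ and symmetry.

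For (iii), let $Y'=\cR_{r,t}(\zeta,F)$ and $Y''=\cR_{s,r}(Y'_r,F)$. The concatenation of $Y''$ and $Y'$ is a supersolution, so it dominates $Y$. Conversely, $Y\ge Y'$ on $[r,t]$ by minimality. Thus $Y=Y'$ on $[r,t]$, and then $Y\ge Y''$ on $[s,r]$, again by minimality.
\end{proof}

Fix $\eta$ admissible at time $T$ and put $\vartheta=\sup_t|\cR_{0,T}(\eta,0)_t|\in L^2$. We write $\|X\|_{(r)}=E[|X|^2|\cF_r]^{1/2}$. From now until the end of Section \ref{s5}, $c$ denotes constants depending only on $d$, $T$ and $\Lambda$.

\begin{Lemma}[A priori estimates]\label{est}
Let $Y=\cR_{s,T}(\eta,F)$, with Mertens decomposition $(M,K)$.
\begin{itemize}
\item[(i)] For $s\le r\le u\le T$,
\[
\big\|\sup_{u\le t\le T}|Y_t|\big\|_{(r)}+\|M_T-M_u\|_{(r)}+\|K_T-K_u\|_{(r)}\le c\,\|\vartheta\|_{(r)}+c\,\Big\|\int_u^T|F_t|dt\Big\|_{(r)}.
\]
\item[(ii)] If $s=0$ and $(Y',M',K')$ corresponds to $F'$, then
\[
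\|M_T-M'_T\|_2^2\le c\,\|Y-Y'\|_{\Ss}\big(\|\vartheta\|_2+\|F\|_{\Hs}+\|F'\|_{\Hs}\big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Lemma \ref{R}, $|Y_t|\le\vartheta+\sqrt d\,E[\int_t^T|F_v|dv\,|\,\cF_t]$. Apply Doob's inequality and \eqref{mertens} on $[u,T]$, after multiplying by the indicator of an arbitrary event in $\cF_r$.

(ii) Fix a component. Write $X=Y^i-Y'^i=X_0+\bar M-B-\bar C_-$, where $\bar M=M^i-M'^i$, $\bar C=C^i-C'^i$, and $B=\int(F^i-F'^i)dt+A^i-A'^i$ is predictable. We have $X_T=0$. The Gal'chouk--Lenglart formula, used as in the proof of \cite[Lemma 3.7]{GIOQ}, gives
\[
\langle\bar M^c\rangle_T+\sum_{t\le T}(\Delta\bar M_t-\Delta B_t)^2\le-2\int_{]0,T]}X_{t-}\,d(\bar M-B)_t+2\int_{[0,T[}X_t\,d\bar C_t .
\]
The integral against $\bar M$ has mean zero. So does $\sum_t\Delta\bar M_t\Delta B_t$, because $B$ is predictable. Hence $E\bar M_T^2\le2E[\sup_t|X_t|\,(\Var B+\Var\bar C)]$, where $\Var$ denotes total variation. Conclude by the Cauchy--Schwarz inequality and (i).
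\end{proof}

\section{A compactness principle for backward evolutions}\label{s4}

This section does not involve BSDEs. We assume in it that $L^2(\cF_T)$ is separable. Let $\D\subset[0,T]$ be a countable set containing $0$.

\begin{Theorem}[Compactness principle]\label{compact}
For $n\ge1$ and $s\in\D$, let $\cA^n_s$ be a nonempty set of adapted $\R^d$-valued families $Y=(Y_t)_{t\in\D,\,t\ge s}$. Assume that:
\begin{itemize}
\item[(a)] $\cA^{n+1}_s\subset\cA^n_s$;
\item[(b)] if $Y,Y'\in\cA^n_s$ and $B\in\cF_s$, then $1_BY+1_{B^c}Y'\in\cA^n_s$;
\item[(c)] if $r<s$, every element of $\cA^n_s$ is the restriction of an element of $\cA^n_r$;
\item[(d)] for each $t\in\D$, the set $\{Y_t:Y\in\cA^1_0\}$ is bounded in $L^2$.
\end{itemize}
Then there are $Y^n\in\cA^n_0$ such that $(Y^n_t)_n$ converges in probability for every $t\in\D$.
\end{Theorem}

\begin{proof}
Add an index $-1$ to $\D$, with $\cF_{-1}$ trivial and $\cA^n_{-1}=\cA^n_0$. Below, $r$ and $s$ may equal $-1$, while $t\ge0$.

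Let $\chi(y)=y/(1+|y|)$. Choose an orthonormal basis $(e_l)_{l\ge1}$ of $L^2(\cF_T;\R^d)$ made of bounded variables, the first $d$ of which are the constant canonical vectors. For $Y\in\cA^n_s$, put
\[
\phi_{t,0}(Y)=|\chi(Y_t)|^2,\qquad\phi_{t,l}(Y)=\langle e_l,\chi(Y_t)\rangle,\qquad m_s(Y)=\big(E[\phi_{t,l}(Y)|\cF_s]\big)_{t\ge s,\,l\ge0}.
\]
Then $m_s(Y)$ is an $\cF_s$-measurable variable with values in a compact metric space $\cQ_s$, a countable product of intervals. We call a set of $\cF_s$-measurable $\cQ_s$-valued variables \emph{stable} if it is closed for convergence in probability and closed under pasting along events of $\cF_s$.

\medskip\noindent\emph{Step 1: cluster points.} Let $(S_k)$ be a nonincreasing sequence of stable sets and let $m^k\in S_k$. We claim that there is $m\in\bigcap_kS_k$ such that, whenever a coordinate of $m^k$ converges in probability, the same coordinate of $m$ is its limit.

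Passing to a subsequence, we may assume that these coordinates converge a.s. The set of cluster points of $(m^k(\omega))_k$ is nonempty and compact. It is measurable, since its distance to a point $x$ is $\liminf_k\mathrm{dist}(x,m^k(\omega))$. Let $m$ be a measurable selection of it. Given $k_0$ and $\varepsilon>0$, the first index $k\ge k_0$ with $\mathrm{dist}(m^k,m)<\varepsilon$ is finite and $\cF_s$-measurable. So $m$ is a limit in probability of finite pastings of $(m^k)_{k\ge k_0}$, and $m\in S_{k_0}$.

\medskip\noindent\emph{Step 2: consistent families.} Let $\cC^0_s$ be the intersection over $n$ of the closures of the sets $m_s(\cA^n_s)$. These closures are stable by (b). An element $m\in\cC^0_s$ is a limit in probability of $m_s(Y^n)$ with $Y^n\in\cA^n_s$; we say that $(Y^n)$ \emph{represents} $m$.

For $r<s$, we say that $m'\in\cC^0_r$ \emph{extends} $m\in\cC^0_s$ if $m'_{t,l}=E[m_{t,l}|\cF_r]$ for all $t\ge s$ and $l\ge0$. This relation is transitive. A family $(\cC_s)_s$ of nonempty stable sets $\cC_s\subset\cC^0_s$ is \emph{consistent} if, for all $r<s$, every element of $\cC_s$ has an extension in $\cC_r$.

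The family $\cC^0$ is consistent. Indeed, its sets are nonempty by Step 1. If $(Y^n)$ represents $m\in\cC^0_s$, extend each $Y^n$ to time $r$ by (c) and apply Step 1 to $m_r(Y^n)$; this gives an extension of $m$. In the same way, Step 1 shows that the intersection of a nonincreasing sequence of consistent families is consistent.

\medskip\noindent\emph{Step 3: a minimal family.} Let $(O_j)_{j\ge1}$ be a base of open sets of $\cQ_{-1}$. If there is a consistent subfamily of $\cC^{j-1}$ whose set of index $-1$ does not meet $O_j$, call it $\cC^j$. Otherwise put $\cC^j=\cC^{j-1}$. The family $\cC=\bigcap_j\cC^j$ is consistent, and $\cC_{-1}$ is a nonempty compact subset of $\cQ_{-1}$. Moreover,
\begin{equation}\label{minimal}
\text{every consistent subfamily $\cC'$ of $\cC$ satisfies $\cC'_{-1}=\cC_{-1}$.}
\end{equation}
Otherwise some $O_j$ would meet $\cC_{-1}$ but not $\cC'_{-1}$, and it would have been removed at stage $j$.

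\medskip\noindent\emph{Step 4: exact elements.} For $m\in\cC^0_s$ and $t\ge s$, put
\[
\delta_t(m)=E\,m_{t,0}-\sum_{l\ge1}(E\,m_{t,l})^2 .
\]
If $(Y^n)$ represents $m$, then $\chi(Y^n_t)$ converges weakly in $L^2$ to some $X$, and $\delta_t(m)=\lim_n\|\chi(Y^n_t)\|_2^2-\|X\|_2^2$. Hence $\delta_t(m)\ge0$, with equality if and only if $\chi(Y^n_t)$ converges strongly in $L^2$. In that case we call $m$ \emph{$t$-exact}. Three facts follow.
\begin{itemize}
\item Every element of $\cC^0_t$ is $t$-exact, because $\chi(Y_t)$ is among the coordinates of $m_t(Y)$.
\item An extension of a $t$-exact element is $t$-exact, because it has the same $\delta_t$.
\item An $\cF_s$-pasting of two $t$-exact elements of $\cC^0_s$ is $t$-exact, as one sees by pasting representing sequences.
\end{itemize}

Fix $t$. Put $\cC'_s=\cC_s$ for $s\ge t$. For $s<t$, let $\cC'_s$ be the closure of the set of $t$-exact elements of $\cC_s$. By the three facts, these sets are nonempty and stable. To check that $\cC'$ is consistent, let $r<s$ and $m\in\cC'_s$.

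If $r\ge t$, there is nothing to prove. If $r<t\le s$, extend $m$ in $\cC$ first to time $t$ (when $s>t$) and then to time $r$; the result is $t$-exact. If $s<t$, write $m$ as a limit of $t$-exact elements $m^k\in\cC_s$. Their extensions in $\cC_r$ are $t$-exact, so they lie in $\cC'_r$, and Step 1 gives an extension of $m$ in $\cC'_r$.

By \eqref{minimal}, the $t$-exact elements are dense in $\cC_{-1}$.

\medskip\noindent\emph{Step 5: conclusion.} On $\cC_{-1}$, the function $\delta_t$ is nonnegative and upper semicontinuous. Its zero set is therefore a dense $G_\delta$. By Baire's theorem, some $m\in\cC_{-1}$ is $t$-exact for all $t$. If $(Y^n)$ represents $m$, then $\chi(Y^n_t)$ converges in $L^2$ for every $t$. By (d), the limit lies a.s.\ in the open unit ball, so $Y^n_t$ converges in probability.
\end{proof}

\section{Existence in the case of irregular interconnected obstacles}\label{s5}

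\begin{Theorem}[Existence]\label{main}
Let $f$ be a continuous driver, $L$ an obstacle, and $\eta$ admissible at time $T$. The system with parameters $(f,L,\eta)$ has a solution if and only if Assumption \ref{moko} holds.
\end{Theorem}

By the Appendix, we may assume in the proof that $L^2(\cF_T)$ is separable. The main step does not use the continuity of $f$; this will matter in Section \ref{s6}.

\begin{Proposition}[Strongly convergent approximations]\label{approx}
Suppose that $L^2(\cF_T)$ is separable and that Assumption \ref{moko} holds. Let $f$ be any driver. There are $Y\in\Ss$, $M\in\Ms$, and $\R^d\times\sH$-valued processes $\widehat\Theta^n\in\Hs$ with the following property. If $F^n=f(\cdot,\widehat\Theta^n)$, and $Y^n=\cR_{0,T}(\eta,F^n)$ has martingale part $M^n$, then
\[
Y^n\to Y\text{ in }\Ss,\qquad M^n\to M\text{ in }\Ms,\qquad\widehat\Theta^n\to(Y,U^M)\text{ in }\Hs .
\]
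\end{Proposition}

\begin{proof}
\emph{Step 1: a delayed scheme.} Let $\Pi$ be the orthogonal projection of $L^2(dt\otimes dP)$ onto the predictable processes. It commutes with multiplication by indicators of predictable sets. For a process $\Theta$, extended by $0$ after $T$, and a measurable process $\lambda>0$, put
\[
(S_\lambda\Theta)_t=\frac1{\lambda_t}\int_{t+\lambda_t}^{t+2\lambda_t}\Theta_v\,dv .
\]
This is bounded by twice the forward Hardy--Littlewood maximal function of $|\Theta|$. Hence, pathwise and uniformly in $\lambda$,
\begin{equation}\label{HL}
\int_u^T|S_\lambda\Theta|^2dt\le c\int_u^T|\Theta|^2dt .
\end{equation}

We call $Y=\cR_{s,T}(\eta,F)$, with $F\in\Hs$ and martingale part $M$, an \emph{$n$-solution on $[s,T]$} if, for some $\lambda$ with values in $]0,1/n]$,
\[
F=f(\cdot,\Pi S_\lambda\Theta)\quad\text{a.e.\ on }[s,T]\times\Omega,\qquad\text{where }\Theta=(Y,U^M).
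\]
Let $\D$ be the set of dyadic multiples of $T$ in $[0,T]$. Let $\cA^n_s$ consist of the restrictions to $\D$ of the $n$-solutions on $[s,T]$.

Condition (a) of Theorem \ref{compact} is clear. For (b), paste the pairs $(F,\lambda)$ along $B\in\cF_s$. By Lemma \ref{R}(ii) and the uniqueness of the Mertens decomposition, the processes $\Theta$ are pasted accordingly.

For (c), choose a constant $\lambda\le1/n$ dividing $s-r$. On $[s-\lambda,s]$, the process $S_\lambda\Theta$ involves only the values of $\Theta$ after $s$. So $F$ is determined on this interval, and we put $Y=\cR_{s-\lambda,s}(Y_s,F)$ there. By Lemma \ref{R}(iii), this gives an $n$-solution on $[s-\lambda,T]$. Finitely many such steps reach $r$. Starting from $s=T$ shows that the sets $\cA^n_r$ are nonempty.

\medskip\noindent\emph{Step 2: uniform integrability.} Consider an $n$-solution on $[0,T]$ and fix $r$. For $u\ge r$, put $a(u)=E[\int_u^T|F_t|^2dt\,|\,\cF_r]^{1/2}$, and let $\vartheta'=\vartheta+(\int_0^Tg_t^2dt)^{1/2}$. For $B\in\cF_r$, the set $B\times\,]u,T]$ is predictable. So the growth of $f$, \eqref{HL} and Lemma \ref{est}(i) give, for every $\delta>0$,
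\[
a(u)\le c\,\|\vartheta'\|_{(r)}+c\,\Big\|\int_u^T|F_t|dt\Big\|_{(r)}\le c\Big(\|\vartheta'\|_{(r)}+\sqrt\delta\,a(u)+\sqrt T\,a\big((u+\delta)\wedge T\big)\Big).
\]
Choose $c\sqrt\delta\le\frac12$ and iterate from $u=T$ down to $u=r$. With $H_t=\int_0^t|F_u|^2du$, we get
\[
E[H_T-H_r|\cF_r]\le E[V|\cF_r],
\]
where $V$ is a fixed constant multiple of $\vartheta'^2$. By right-continuity, this holds at stopping times too. Applying it at the first time when $H$ exceeds a level $b>0$ gives
\[
E(H_T-b)^+\le E[V1_{\{H_T>b\}}],\qquad P(H_T>b)\le EV/b .
\]
Hence the variables $H_T$ are uniformly integrable, over all $n$ and all $n$-solutions. Since $|Y_t|^2\le c\,E[\vartheta^2+H_T|\cF_t]$, so are the variables $|Y_t|^2$. In particular (d) holds.

Theorem \ref{compact} now gives $n$-solutions $Y^n=\cR_{0,T}(\eta,F^n)$, with delays $\lambda^n$, such that $Y^n_t$ converges in $L^2$ for every $t\in\D$.

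\medskip\noindent\emph{Step 3: convergence.} Let $(t_j)$ be a dyadic grid of mesh $\delta$. Applying Lemma \ref{R}(ii)--(iii) on each cell, we obtain, for all $i$ and $t$,
\[
|Y^{n,i}_t-Y^{m,i}_t|\le E\Big[\sum_j|Y^n_{t_j}-Y^m_{t_j}|+\sqrt\delta\,\Big(\int_0^T|F^n_u-F^m_u|^2du\Big)^{1/2}\,\Big|\,\cF_t\Big].
\]
Use Doob's inequality, let $n,m\to\infty$, and then let $\delta\to0$. Since $(F^n)$ is bounded in $\Hs$, the sequence $(Y^n)$ converges in $\Ss$ to some $Y$. By Lemma \ref{est}(ii), $(M^n)$ converges in $\Ms$ to some $M$. Thus $\Theta^n=(Y^n,U^{M^n})\to\Theta=(Y,U^M)$ in $\Hs$.

Finally, put $\widehat\Theta^n=\Pi S_{\lambda^n}\Theta^n$. By \eqref{HL},
\[
\|\widehat\Theta^n-\Theta\|_{\Hs}\le c\,\|\Theta^n-\Theta\|_{\Hs}+\|S_{\lambda^n}\Theta-\Theta\|_{L^2(dt\otimes dP)} .
\]
The last term tends to $0$ by Lebesgue's differentiation theorem and domination by the maximal function.
\end{proof}

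\begin{proof}[Proof of Theorem \ref{main}]
If $(Y,M,K)$ is a solution, then $\Xi_t=Y_t+E[\int_t^T|f(s,Y_s,U^M_s)|ds\,|\,\cF_t]\one$ satisfies Assumption \ref{moko}.

Conversely, suppose that the assumption holds and apply Proposition \ref{approx}. Since $f$ is continuous with linear growth, $F^n\to F:=f(\cdot,Y,U^M)$ in $\Hs$. Lemma \ref{R}(ii) gives $Y=\cR_{0,T}(\eta,F)$, and Lemma \ref{est}(ii) shows that its martingale part is $M$. By Lemma \ref{R}(i), we have a solution.
\end{proof}

\section{Oblique reflection in a convex set}\label{s6}

We now drop monotonicity and allow arbitrary directions of reflection in a fixed nonempty closed convex set $D\subset\R^d$. For each $(\omega,t)$ and $(y,u)\in D\times\sH$, let $\Gamma(t,y,u)$ be a closed convex cone in $\R^d$. We assume that the graph of $(y,u)\mapsto\Gamma(t,y,u)$ is closed.

Given a $D$-valued $\eta\in L^2(\cF_T)$, we look for $(Y,M,G)\in\Ss\times\Ms\times\Hs$ such that
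\begin{equation}\label{obl}
\begin{gathered}
Y_t=\eta+\int_t^T\big(f(s,Y_s,U^M_s)+G_s\big)ds-(M_T-M_t),\\
Y_t\in D\ \text{ for all }t,\qquad G_t\in\Gamma(t,Y_t,U^M_t)\quad dt\otimes dP\text{-a.e.}
\end{gathered}
\end{equation}
When $\Gamma=\{0\}$ in the interior of $D$, the last requirement contains the Skorokhod condition. An \emph{outward normal} at $y\in D$ is a unit vector $\mathbf n$ with $\langle\mathbf n,y'-y\rangle\le0$ for all $y'\in D$.

\begin{Assumption}[Inward directions, with constant $\kappa$]\label{inward}
For all $(\omega,t,y,u)$ and every outward normal $\mathbf n$ at $y$, there is $\gamma=\gamma(t,y,u,\mathbf n)\in\Gamma(t,y,u)$ such that $|\gamma|\le\kappa$ and $\langle\gamma,\mathbf n\rangle\le-1$. The map $\gamma$ is measurable for the product of the predictable and Borel $\sigma$-fields.
\end{Assumption}

If $\Gamma$ depends on $y$ only, a measurable choice of $\gamma$ is automatic, because the graph is closed.

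\begin{Theorem}[Existence in a convex set]\label{convex}\leavevmode
\begin{itemize}
\item[(i)] Under Assumption \ref{inward}, for every continuous driver $f$ and every $D$-valued $\eta\in L^2(\cF_T)$, equation \eqref{obl} has a solution with $|G_t|\le\kappa|f(t,Y_t,U^M_t)|$ a.e.
\item[(ii)] Conversely, suppose that $\Gamma$ depends on $y$ only, and that such a solution exists for all constant $f$ and $\eta$. Then Assumption \ref{inward} holds with the same $\kappa$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) We may assume that $L^2(\cF_T)$ is separable. Let $\pi$ be the projection onto $D$. For $y\notin D$, the vector $\mathbf n(y)=(y-\pi y)/|y-\pi y|$ is an outward normal at $\pi y$. Define a (discontinuous) driver by
\[
\tilde f(t,y,u)=f(t,\pi y,u)+1_{\{y\notin D\}}\,|f(t,\pi y,u)|\,\gamma(t,\pi y,u,\mathbf n(y)).
\]
It satisfies $\langle\tilde f(t,y,u),y-\pi y\rangle\le0$.

Apply Proposition \ref{approx} to $\tilde f$ and to the obstacle $L(t,y)=y-\one$, which is never active. Write $\widehat\Theta^n=(\widehat Y^n,\widehat U^n)$. Here $Y^n_t=E[\eta+\int_t^TF^n_sds\,|\,\cF_t]$.

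As in the viability theory of \cite{BQR}, consider the convex function $\varphi(y)=|y-\pi y|^2$. Its gradient $2(y-\pi y)$ is $2$-Lipschitz, and $\varphi(\eta)=0$. For $r<r'$, convexity gives
\[
E\varphi(Y^n_r)\le E\varphi(Y^n_{r'})+E\Big\langle\nabla\varphi(Y^n_r),\int_r^{r'}F^n_sds\Big\rangle .
\]
Sum over a partition of $[t,T]$ and let its mesh tend to $0$. Since $\langle\nabla\varphi(\widehat Y^n),F^n\rangle\le0$, we obtain
\[
E\varphi(Y^n_t)\le E\int_t^T\langle\nabla\varphi(Y^n_s),F^n_s\rangle\,ds\le2\,\|Y^n-\widehat Y^n\|_{\Hs}\|F^n\|_{\Hs}\longrightarrow0 .
\]
Hence the c\`adl\`ag process $Y$ stays in $D$. Consequently $f^n:=f(\cdot,\pi\widehat Y^n,\widehat U^n)\to f(\cdot,Y,U^M)$ in $\Hs$.

The process $G^n=F^n-f^n$ belongs to $\Gamma(\cdot,\pi\widehat Y^n,\widehat U^n)$ and satisfies $|G^n|\le\kappa|f^n|$. Along a subsequence, $G^n$ converges weakly in $\Hs$ to some $G$, and $\widehat\Theta^n$ converges a.e. Then, for almost every $(\omega,t)$, the sequence $(G^n_t)$ is bounded, and its cluster points lie in the compact convex set
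\[
\{x\in\Gamma(t,Y_t,U^M_t):|x|\le\kappa|f(t,Y_t,U^M_t)|\}.
\]
By Mazur's lemma, $G_t$ lies in this set a.e. Passing to the limit in the equation for $Y^n$ gives \eqref{obl}.

(ii) Let $\mathbf n$ be an outward normal at $y$. Take $\eta=y$ and $f\equiv\mathbf n$. Then $|G|\le\kappa$ and
\[
Y_t=y+(T-t)\mathbf n+E\Big[\int_t^TG_sds\,\Big|\,\cF_t\Big],
\]
so $|Y_t-y|\le(1+\kappa)(T-t)$. Put $\gamma_t=(T-t)^{-1}E\int_t^TG_sds$. Since $EY_t\in D$, we have $\langle\gamma_t,\mathbf n\rangle\le-1$. By convexity and the closed graph property, the distance from $\gamma_t$ to $\{x\in\Gamma(y):|x|\le\kappa\}$ tends to $0$ as $t\uparrow T$. Any cluster point of $\gamma_t$ is the required vector.
\end{proof}

\section{Uniqueness and non-uniqueness}\label{s7}

\subsection{Affine obstacles}

We first consider obstacles of the form
\begin{equation}\label{aff}
L^i(t,y)=\xi^i_t+\sum_jQ_{ij}y^j,\qquad\xi\in\Ss,\quad Q_{ij}\ge0,\quad\rho:=\max_i\sum_jQ_{ij}<1 .
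\end{equation}
For these, the reflection term is Lipschitz in total variation. Estimates in this norm were used for the orthant in \cite{Ram}. The next lemma gives one for irregular pay-offs.

\begin{Lemma}\label{TV}
Let $\xi\in\Ss$ be real-valued. Let $V,V'$ be optional processes, null at $0$, with square-integrable variation. Let $K,K'\in\Ks$ be the nondecreasing parts of the Snell envelopes $J,J'$ of $\xi+V$ and $\xi+V'$. Then, for every stopping time $\sigma$,
\[
E[\Var_{[\sigma,T]}(K-K')|\cF_\sigma]\le E[\Var_{[\sigma,T]}(V-V')|\cF_\sigma].
\]
\end{Lemma}

\begin{proof}
Suppose first that $B=V-V'$ is nondecreasing. Then $X=J-J'$ satisfies $X\ge B$ and $X_T=B_T$. Let $\tau,\tau'\ge\sigma$ be stopping times. On $\{\tau'<\tau\}$,
\[
\xi_{\tau'}+V_{\tau'}\le J'_{\tau'}+B_\tau\le J'_{\tau'}+X_\tau .
\]
On $\{\tau'\ge\tau\}$, we have $E[\xi_{\tau'}+V_{\tau'}|\cF_\tau]\le J_\tau=J'_\tau+X_\tau$. Therefore
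\[
E[\xi_{\tau'}+V_{\tau'}|\cF_\sigma]\le E[J'_{\tau\wedge\tau'}+X_\tau|\cF_\sigma]\le J'_\sigma+E[X_\tau|\cF_\sigma].
\]
Taking the essential supremum over $\tau'$ shows that $X$ is a strong submartingale. By uniqueness of the Mertens decomposition, $K'-K$ is nondecreasing. Its conditional increment over $[\sigma,T]$ is $E[X_T|\cF_\sigma]-X_\sigma\le E[B_T-B_\sigma|\cF_\sigma]$.

In general, let $V''$ be the sum of $V'$ and the positive variation of $V-V'$. Apply the first case to $(V'',V)$ and to $(V'',V')$, and add.
\end{proof}

\begin{Theorem}[Well-posedness for affine obstacles]\label{affine}
If $L$ is given by \eqref{aff}, $f$ is a Lipschitz driver and $\eta$ is admissible, then the system has exactly one solution.
\end{Theorem}

\begin{proof}
Assumption \ref{moko} holds with $\Xi_t=(1-\rho)^{-1}E[\sup_s|\xi_s|\,|\,\cF_t]\one$, so a solution exists.

Let $(Y,M,K)$ be a solution and put $F=f(\cdot,Y,U^M)$. By Theorem \ref{scalar}, $Y^i+\int F^i$ is a Snell envelope. Subtract the martingale $\sum_jQ_{ij}(Y^j+\int F^j+K^j)$ from this envelope and from its pay-off. We find that $K^i$ is the nondecreasing part of the Snell envelope of $\tilde\xi^i+V^i$, where
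\[
V^i=\int_0^\cdot F^i_sds-\sum_jQ_{ij}\Big(\int_0^\cdot F^j_sds+K^j\Big),
\]
and $\tilde\xi$ equals $\xi$ before $T$ and $\eta-Q\eta$ at $T$.

Take two solutions and denote their differences by $\delta Y,\delta M,\delta K,\delta F$. Put $v_\sigma=\max_iE[\Var_{[\sigma,T]}\delta K^i|\cF_\sigma]$. Lemma \ref{TV} gives
\[
v_\sigma\le2E\Big[\int_\sigma^T|\delta F_s|ds\,\Big|\,\cF_\sigma\Big]+\rho\,v_\sigma .
\]
This bounds the potential of the nondecreasing process $\Var_{[r,\cdot]}\delta K^i$. By \eqref{mertens} and Doob's inequality, $\|\Var_{[r,T]}\delta K^i\|_2\le c'\|\int_r^T|\delta F_s|ds\|_2$. The equation for $(\delta Y,\delta M)$ then gives
\[
E\int_r^T\big(|\delta Y_s|^2+|U^{\delta M}_s|^2\big)ds\le c''E\Big(\int_r^T|\delta F_s|ds\Big)^2,
\]
with $c'$ and $c''$ independent of $r$.

Suppose that $\delta F=0$ after time $r+\varepsilon$. Since $f$ is Lipschitz, the right-hand side is at most a constant times $\varepsilon$ times the left-hand side. For a fixed small $\varepsilon$, both sides vanish. Backward induction gives uniqueness.
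\end{proof}

\subsection{Non-uniqueness for optimal switching}

Let $(c_{ij})$ be constants with $c_{ii}=0$ and $c_{ij}+c_{jl}>c_{il}$ whenever $i\ne j$ and $j\ne l$. Put
\begin{equation}\label{switch}
L^i(y)=\max_{j\ne i}(y^j-c_{ij}).
\end{equation}
In this subsection, $W$ denotes the first coordinate of the Brownian motion and $z^j$ the corresponding integrand of $M^j$.

\begin{Theorem}[Non-uniqueness]\label{nonunique}
Let $d\ge3$, $T>0$ and $i\ne j$, and let $L$ be given by \eqref{switch}. There are a constant admissible $\eta$ and a driver of the form
\[
f^l=g^l(t,W_t)\quad(l\ne i),\qquad f^i=g^i(t,W_t)+\beta(t,W_t)\,z^j,
\]
with $g$ Borel of polynomial growth and $|\beta|\le1$, such that the system has two bounded Markovian solutions with different initial values.
\end{Theorem}

The mechanism is a feedback loop. Raising $Y^i$ by $\varepsilon$ makes it oscillate across a corner of the obstacle of mode $j$. This creates an integrand $Z^j$ of order $\sqrt\varepsilon$, which in turn raises $Y^i$.

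\begin{proof}
Relabel so that $i=1$ and $j=2$, and take $\eta^l=c_{2l}$. At $\eta$, all the constraints of mode $2$ are saturated. By the triangle inequalities, those of the other modes hold with some slack $\varepsilon_0>0$. We shall build solutions of the form $\eta+(x_1,x_2,0,\dots,0)$ with $|x_1|+|x_2|<\varepsilon_0$. As $d\ge3$, the only relevant constraint for them is
\begin{equation}\label{corner}
x_2\ge\max(x_1,0).
\end{equation}
We work on $[T-\delta,T]$, for a small $\delta\le\min(T,1/20)$. On $[0,T-\delta]$ we take $f=0$ and extend each solution as a martingale, which stays in the convex set $\{y\ge L(y)\}$.

\medskip\noindent\emph{Step 1: two functions.} Define
\[
p(u)=0\ \text{ for }u\le-\tfrac12,\qquad p(u)=\tfrac12(u+\tfrac12)^2\ \text{ for }|u|\le\tfrac12,\qquad p(u)=u\ \text{ for }u\ge\tfrac12 .
\]
Then $p(u)\ge u^+$, with equality for $|u|\ge\frac12$. The function $h=p\circ\cos$ has a Lipschitz derivative, and $|h|,|h'|\le1$. When $u=\cos\phi$ satisfies $|u|<\frac12$,
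\[
h''(\phi)=1-2u^2-u/2\ge\tfrac14 .
\]
Write $s=T-t$ and $\psi(x)=x+x^3/3$, and put
\[
\phi(t,x)=s^{-2}\psi(x),\qquad a=s^4\cos\phi,\qquad v=s^4h(\phi),\qquad b=\partial_xv=s^2\psi'h'(\phi).
\]
Thus $v\ge a^+$, with equality where $|\cos\phi|\ge\frac12$. With $\cL=\partial_t+\frac12\partial_{xx}$,
\[
\cL v=-4s^3h(\phi)+\big(2s\psi+\tfrac12s^2\psi''\big)h'(\phi)+\tfrac12(\psi')^2h''(\phi).
\]
The same formula, with $\cos$ in place of $h$, gives $\cL a$. Both have polynomial growth in $x$, uniformly in $t$. Since $1$, $|\psi|$ and $|\psi''|$ are at most $(\psi')^2$, and $s\le1/20$,
\begin{equation}\label{sign}
\cL v\ge(\psi')^2\big(\tfrac18-4s^3-2s-\tfrac12s^2\big)>0\qquad\text{where }|\cos\phi|<\tfrac12 .
\end{equation}

\medskip\noindent\emph{Step 2: the feedback is strong enough.} Put $\varrho=|b|\wedge1$ and
\[
w(t,x)=E\Big[\int_t^T\varrho(u,x+W_u-W_t)\,du\Big]\in[0,s].
\]
We claim that $w\ge c_0s^3$ for a universal constant $c_0>0$.

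Let $u\in[t+s/3,t+2s/3]$ and $I=[x-\sqrt s,x+\sqrt s]$. On $I$, the derivative of $\phi(u,\cdot)$ is at least $s^{-2}$. It varies by a factor of at most $e^2$, because $|\psi''|\le\psi'$. The image of $I$ thus has length at least $4\pi$, so $\cos\in[0,\frac12]$ on at least one twelfth of it. Hence $\cos\phi(u,\cdot)\in[0,\frac12]$ on a fraction at least $1/(12e^2)$ of $I$.

The density of $x+W_u-W_t$ on $I$ is at least a universal multiple of $s^{-1/2}$. So $\cos\phi(u,x+W_u-W_t)\in[0,\frac12]$ with probability bounded below by a universal constant. On this event $|h'(\phi)|\ge\sqrt3/4$, and therefore $\varrho\ge s^2/21$. Integrating in $u$ proves the claim.

Now choose $\delta\le c_0$ with $2\delta^4+\delta<\varepsilon_0$. Then
\begin{equation}\label{below}
a-w\le0\qquad\text{and}\qquad|a|+w+v<\varepsilon_0 .
\end{equation}

\medskip\noindent\emph{Step 3: the two solutions.} Let $\beta=\varrho/b$, with $\beta=0$ where $b=0$, and put
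\[
g^1=-\cL a-\varrho,\qquad g^2=-(\cL v)^+,\qquad g^l=0\quad(l\ge3).
\]
All functions are now evaluated at $(t,W_t)$. It\^o's formula applies to $v$, since $h'$ is Lipschitz and $\phi(t,W_t)$ has a nonvanishing diffusion coefficient. Note that $a$, $v$ and $w$ tend to $0$ as $t\uparrow T$.

The first solution is
\[
Y=\eta+(a,v,0,\dots,0),\qquad dK^2=(\cL v)^-dt,\qquad K^l=0\quad(l\ne2).
\]
Here $Z^2=b$, so $f^1=-\cL a$, while $f^2+(\cL v)^-=-\cL v$. The equations therefore hold. Constraint \eqref{corner} is the inequality $v\ge a^+$. By \eqref{sign}, $K^2$ increases only where $v=a^+$.

The second solution is
\[
\tilde Y=\eta+(a-w,0,0,\dots,0),\qquad d\tilde K^2=(\cL v)^+dt,\qquad\tilde K^l=0\quad(l\ne2).
\]
Here $\tilde Z^2=0$, so $f^1=-\cL a-\varrho$, which is the driver of $a-w$; and $f^2dt+d\tilde K^2=0$. By \eqref{below}, constraint \eqref{corner} is saturated at all times.

Finally, $Y^1_0-\tilde Y^1_0=E\,w(T-\delta,W_{T-\delta})>0$.
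\end{proof}

\begin{Remark}
In a Brownian filtration, the switching system is well posed when each $f^i$ is Lipschitz and depends only on $(y,z^i)$ \cite{CEK}. Theorem \ref{nonunique} shows that, for $d\ge3$, not one further variable $z^j$ can be allowed. We do not address uniqueness for two modes.
\end{Remark}

\section{Applications}\label{s8}

\subsection{Coupled optimal stopping and switching}

\begin{Example}[Switching and stopping with irregular data]
Let $\xi^i$ and $c^{ij}\ge0$ be arbitrary processes in $\Ss$, and put
\[
L^i(t,y)=\xi^i_t\vee\max_{j\ne i}(y^j-c^{ij}_t).
\]
Assumption \ref{moko} holds with $\Xi_t=E[\sup_s|\xi_s|\,|\,\cF_t]\one$. So the system has a solution for every continuous driver and every admissible $\eta$. No triangle inequality or no-free-loop condition is needed. The same holds without the term $\xi^i$. It also holds when $y^j$ is replaced by an average of coordinates of $y$, as in switching with controlled randomisation \cite{BCR}.
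\end{Example}

\begin{Remark}[Link with $f$-expectations]
Let $q=1$ and let $(Y,M,K)$ be a solution. Define $\bar f^i$ from $f^i$ by freezing, along this solution, all the arguments that belong to components other than $i$. Suppose that $\bar f^i$ is Lipschitz and satisfies the monotonicity condition in the jump variable of \cite[Assumption 5.1]{GIOQ}. By \cite[Theorem 10.1]{GIOQ}, the solution of a scalar reflected BSDE with such a driver is the value of the associated stopping problem. Hence
\[
Y^i_\sigma=\esssup_{\tau\ge\sigma}\ \mathcal E^{\bar f^i}_{\sigma,\tau}\big(L^i(\tau,Y_\tau)1_{\{\tau<T\}}+\eta^i1_{\{\tau=T\}}\big),\qquad i=1,\dots,d.
\]
Theorem \ref{main} thus gives mutually consistent values for $d$ non-linear optimal stopping problems. The evaluation used in each may depend on the values and on the risk exposures of all the others.
\end{Remark}

\subsection{The backward Skorokhod problem}

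\begin{Example}[Directions given by a matrix field]
Let $H(t,y,u)$ be a matrix field, predictable in $(\omega,t)$ and continuous in $(y,u)$, with $|Hx|\le b|x|$ and $\langle Hx,x\rangle\ge a|x|^2$ for some $a,b>0$. Let $\Gamma$ be the image under $-H$ of the outward normal cone of $D$. Its graph is closed, and Assumption \ref{inward} holds with $\gamma=-H\mathbf n/a$. This is the type of reflection studied in \cite{CR}. Theorem \ref{convex} gives existence with no Markov assumption and no smoothness of $D$ or $H$.
\end{Example}

A square matrix $R$ is \emph{completely-$\mathcal S$} if each principal submatrix $R_J$ maps some nonnegative vector to a vector with positive entries.

\begin{Corollary}[The orthant]
Let $D=\R^d_+$, and let $\Gamma(y)$ be the cone generated by the columns $R_{\cdot j}$ for which $y^j=0$. The following are equivalent.
\begin{itemize}
\item[(i)] $R$ is completely-$\mathcal S$.
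\item[(ii)] There is $\kappa$ such that, for every continuous driver and every $D$-valued $\eta\in L^2(\cF_T)$, equation \eqref{obl} has a solution with $|G|\le\kappa|f|$.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $J=\{j:y^j=0\}$. The outward normals at $y$ are the nonpositive unit vectors supported by $J$. Suppose that $x\ge0$ and that $R_Jx$ has positive entries. Then a multiple of $\sum_{j\in J}x_jR_{\cdot j}$ serves as $\gamma$ for all these normals. There are finitely many sets $J$, so (i) implies Assumption \ref{inward}.

If no such $x$ exists for some $J$, separation gives a nonzero $\mu\ge0$, supported by $J$, with $\langle\mu,R_{\cdot j}\rangle\le0$ for all $j\in J$. Assumption \ref{inward} then fails for $\mathbf n=-\mu/|\mu|$. Apply Theorem \ref{convex}.
\end{proof}

\begin{Remark}
Let $R=I-Q$, with $Q$ as in \eqref{aff}. The change of variables $X=RY$ turns the system with obstacle \eqref{aff} into reflection above $\xi$ along the columns of $R$. By Theorem \ref{affine}, this problem is well posed for every $\xi\in\Ss$ and every fully coupled Lipschitz driver.
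\end{Remark}

\section{Appendix}

We explain why $L^2(\cF_T)$ may be assumed separable in Theorems \ref{main} and \ref{convex}(i).

The optional $\sigma$-field is generated by the c\`adl\`ag adapted processes, and the predictable $\sigma$-field by the continuous ones. Each of the data $f,g,L,\Xi,\gamma$ involves only countably many such generators. Let $\mathcal G^0$ be a countably generated $\sigma$-field for which these generators, $W$, $N$ and $\eta$ are measurable. Obtain $\mathcal G^{l+1}$ from $\mathcal G^l$ by adjoining the variables $P(B|\cF_t)$, for dyadic $t$ and for $B$ in a countable algebra generating $\mathcal G^l$. Let $\mathcal G$ be the $\sigma$-field generated by all the $\mathcal G^l$ and the null sets, and put $\mathcal G_t=\mathcal G\cap\cF_t$.

By a monotone class argument and right-continuity, $E[X|\cF_t]=E[X|\mathcal G_t]$ for all $X\in L^1(\mathcal G)$ and all $t$. The data satisfy our assumptions in the filtration $(\mathcal G_t)$, and $L^2(\mathcal G)$ is separable.

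Every $(\mathcal G_t)$-martingale $M\in\Ms$ is an $(\cF_t)$-martingale. It has the same brackets with $W$ and $\tilde N$ in both filtrations, hence the same $U^M$. The equations and the Skorokhod conditions are pathwise statements. So a solution in $(\mathcal G_t)$ is a solution in $(\cF_t)$.

\end{document}
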